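\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}
\title{The Optimal Rate of Rank Stability for Self-Adjoint and Unitary Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $V$ be a complex inner product space of dimension $n$, let $X$ and $Y$ be
endomorphisms of $V$, and let $r$ be the rank of $[X,Y]=XY-YX$. We measure the
distance from $(X,Y)$ to another pair $(X',Y')$ by
$$\max\{\rk(X-X'),\,\rk(Y-Y')\}.$$
If some commuting pair lies at distance $k$, then $r\leq 4k$. The stability
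problem for the rank metric asks for an estimate in the opposite direction. We
determine the best such estimate for self-adjoint and unitary matrices, up to
an absolute constant:

\begin{theorem}\label{main}--- If each of $X$ and $Y$ is self-adjoint or
unitary, there is a simultaneously diagonalisable pair at distance at most
$1200\sqrt{rn}$ from $(X,Y)$. Conversely, for all $2\leq r\leq n$ there are a
real symmetric pair and a unitary pair, each with commutator of rank at most
$r$, whose distance from every commuting pair is at least
$\frac1{10}\sqrt{rn}$.
\end{theorem}

Elek and Grabowski \cite{EG} proved, for any fixed number of self-adjoint or
unitary matrices, that for every $\varepsilon>0$ there is a $\delta>0$ such
that commutators of rank at most $\delta n$ can be removed by perturbations of
rank at most $\varepsilon n$. Their theorem leaves the true rate open. For
pairs, Theorem \ref{main} shows that it is
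$\varepsilon\asymp\sqrt{\delta}$; to our knowledge this is new. For the
operator norm the corresponding step, from Lin's theorem \cite{Lin} to the
optimal exponent $1/2$, was taken by Kachkovskiy and Safarov \cite{KS}. For
permutations, stability is due to Arzhantseva and P\u{a}unescu \cite{AP} and a
polynomial rate to Becker and Mosheiff \cite{BM}. Rank stability of other
equations is studied in \cite{BBG}. As in \cite{EG}, the commuting pair is not
required to be self-adjoint or unitary. We make no claim about the rate for
arbitrary pairs, or for more than two matrices.

Two ideas in the proof come from \cite{EG}: one works with vectors on which $X$
and $Y$ commute up to high order, and self-adjointness excludes nilpotent
relations among such vectors. In place of a tiling argument we use
presentations of graded modules, one for each dyadic scale.

\section{Approximate Eigenvectors}

In this section $X$ and $Y$ are arbitrary. If $B\subset V$ is a subspace, call
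$v\in V$ a {\em $B$-eigenvector} if $(X-\lambda)v\in B$ and $(Y-\mu)v\in B$
for some $\lambda,\mu\in\IC$. The {\em cost} $c(W)$ of a subspace $W\subset V$
is the least dimension of a subspace $B$ such that $W$ is contained in the span
of the $B$-eigenvectors. The cost is monotone in $W$, and
$c(W+W')\leq c(W)+c(W')$.

There is a simultaneously diagonalisable pair at distance at most $c(V)$ from
$(X,Y)$. Indeed, choose a basis of $B$-eigenvectors and let $X'$ and $Y'$ act
on it by the scalars $\lambda$ and $\mu$. Then $X-X'$ and $Y-Y'$ take values in
$B$.

Let $T=\IC[t,x,y]$ with the standard grading. All modules will be finitely
generated and graded, and all homomorphisms will have degree zero. The
generator of $T(\ell)$ lies in degree $-\ell$. A bar denotes reduction modulo
$t$. We say that a $T$-module $M$ is {\em separated} if every nonzero element
has nonzero image in the fibre $M(p)=M/{\mathfrak m}_pM$ at some point
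$p\in\IC^3$ with $t(p)\neq0$. Free modules are separated.

\begin{lemma}\label{transfer}--- Let $M$ be separated, let $B_0\subset V$ be a
subspace, and let $\pi:M_i\to V$ be a linear map such that
$$\pi(xu)\equiv X\pi(tu),\qquad \pi(yu)\equiv Y\pi(tu)\pmod{B_0}$$
for all $u\in M_{i-1}$. Then $c(\im\pi)\leq\dim B_0+2\dim\bar M_i$.
\end{lemma}

\prf As $M$ is separated, the dual space of $M_i$ has a basis of functionals
$\epsilon_\nu$, each of which factors through a fibre at a point $p_\nu$ with
$t(p_\nu)\neq0$. Let $\lambda_\nu$ and $\mu_\nu$ be the values of $x/t$ and
$y/t$ at $p_\nu$, and let $e_\nu$ be the dual basis of $M_i$. Define
endomorphisms of $M_i$ by $x'e_\nu=\lambda_\nu e_\nu$ and
$y'e_\nu=\mu_\nu e_\nu$.

For $u\in M_{i-1}$ we have $\epsilon_\nu(xu)=\lambda_\nu\epsilon_\nu(tu)$ for
all $\nu$, hence $x'(tu)=xu$. Similarly $y'(tu)=yu$. So $X\pi-\pi x'$ and
$Y\pi-\pi y'$ map $tM_{i-1}$ into $B_0$, and the sum $B$ of their images has
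dimension at most $\dim B_0+2\dim\bar M_i$. The vectors $\pi(e_\nu)$ are
$B$-eigenvectors and span $\im\pi$.\qed

\medskip
Put $I=\im[X,Y]$. Let $V_m$ be the sum of the spaces $wI$, where $w$ runs
through all words of length at most $m$ in $X$ and $Y$, including the empty
word.

\begin{lemma}\label{shallow}--- $c(V_m)\leq 3r(m+1)$.
\end{lemma}

\prf Take $M=T\otimes I$ and define $\pi:M_m\to V$ by
$\pi(t^\gamma x^\alpha y^\beta\otimes v)=X^\alpha Y^\beta v$. Since
$$\im[X^\alpha,Y]\subset I+XI+\dots+X^{\alpha-1}I,$$
the hypothesis of Lemma \ref{transfer} holds with
$B_0=\sum_{\alpha<m}X^\alpha I$. The same inclusion shows, by induction on $m$,
that $\im\pi=V_m$. Finally $\dim B_0\leq rm$ and $\dim\bar M_m=r(m+1)$.\qed

\medskip
We shall also need separated modules that are not free. Let $\varphi:E\to F$ be
an injective homomorphism of free modules, and let $f\in T$ be an irreducible
form. Write $T_{(f)}$ for the localisation at the prime ideal $(f)$, a discrete
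valuation ring, and $\kappa(f)$ for its residue field. Let $g(\varphi,f)$ be
the number of elementary divisors of $\varphi$ over $T_{(f)}$ that are
divisible by $f^2$. It is nonzero for only finitely many primes $(f)$.

\begin{lemma}\label{criterion}--- Let $\varphi:E\to F$ be a homomorphism of
free modules such that $\bar\varphi$ is injective. Then $\varphi$ is injective
and $t$ is a nonzerodivisor on $M=\coker\varphi$. If moreover $g(\varphi,f)=0$
for all $f$, then $M$ is separated.
\end{lemma}

\prf If $\varphi(v)\in tF$, then $v\in tE$. This implies the first two
assertions. In particular $M$ has projective dimension at most one. By the
Auslander--Buchsbaum formula its associated primes have height at most one.
They are homogeneous and do not contain $t$.

Let $0\neq u\in M$. We claim that $u$ has nonzero image in
$M\otimes\kappa({\mathfrak p})$ for some prime ${\mathfrak p}$ not containing
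$t$. If $u$ is not torsion, take ${\mathfrak p}=0$. Otherwise the annihilator
of $u$ lies in an associated prime ${\mathfrak p}=(f)$. Since $g(\varphi,f)=0$,
the module $M_{\mathfrak p}$ is the direct sum of a free module and a vector
space over $\kappa(f)$, and $u$ is a nonzero element of the second summand.
This proves the claim. Now $M/{\mathfrak p}M$ is free on a dense open subset of
the variety defined by ${\mathfrak p}$. Hence $u$ is nonzero in the fibre at a
general point of that variety, and $t$ does not vanish there.\qed

\begin{lemma}\label{rows}--- Let $\varphi:E\to F$ be a homomorphism of free
modules, where $E$ is generated in degrees $\geq-\ell$, and let $s\geq0$ be an
integer.
\begin{enumerate}
\item If $\ker\bar\varphi$ has rank at most $s$, there is a homomorphism
$\psi:E\to T(\ell)^s$ such that $(\varphi,\psi):E\to F\oplus T(\ell)^s$ is
injective modulo $t$.
\item If $\bar\varphi$ is injective and $g(\varphi,f)\leq s$ for all $f$, there
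is a homomorphism $\psi:E\to T(\ell)^s$ such that the cokernel of
$(\varphi,\psi)$ is separated.
\end{enumerate}
\end{lemma}

\prf We use the familiar general position argument for modules, cf.\
\cite{EE}. Suppose that subspaces $K_f\subset E\otimes\kappa(f)$ of dimension
at most $s$ are given for finitely many primes $(f)$. Choose a linear form $z$
outside these primes. Let $\psi$ send the $b$-th basis element of $E$, of
degree $d_b$, to $z^{d_b+\ell}c_b$ with $c_b\in\IC^s$. Then $\psi$ is injective
on $K_f$ as soon as a certain nonzero polynomial in the entries of the $c_b$,
with coefficients in $\kappa(f)$, does not vanish. So a general choice of the
$c_b$ makes $\psi$ injective on every $K_f$.

For the first assertion take $f=t$ and $K_t=\ker(\varphi\otimes\kappa(t))$. For
the second, let $K_f$ be the image in $E\otimes\kappa(f)$ of
$$\{v\in E_{(f)}\mid\varphi(v)\in f^2F_{(f)}\}.$$
The Smith normal form shows that $\dim K_f=g(\varphi,f)$. The corresponding
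space for $(\varphi,\psi)$ lies in $K_f$ and is killed by $\psi$, so it is
zero. Now apply Lemma \ref{criterion}.\qed

\section{The Upper Bound}

The first half of the theorem will follow from Lemma \ref{shallow} and the next
estimate.

\begin{proposition}\label{window}--- If $X$ and $Y$ are self-adjoint, then
$$c(V_{6j}\cap V_{3j}^\perp)\leq 2000\,n/j$$
for every integer $j\geq1$.
\end{proposition}

To deduce it, suppose first that $X$ and $Y$ are self-adjoint. Then $[X,Y]$ is
skew-adjoint, so its kernel is $I^\perp$. The space $V_\infty=\bigcup_mV_m$ is
invariant, hence so is $V_\infty^\perp\subset I^\perp$. On $V_\infty^\perp$ the
operators commute and are self-adjoint, so $c(V_\infty^\perp)=0$. We may assume
$r\geq1$. Put $j_0=\lceil20\sqrt{n/r}\,\rceil\leq21\sqrt{n/r}$ and
$j_\nu=2^\nu j_0$. Then
$$V=V_{3j_0}\oplus\bigoplus_{\nu\geq0}\bigl(V_{6j_\nu}\cap V_{3j_\nu}^\perp\bigr)
\oplus V_\infty^\perp,$$
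and therefore
$$c(V)\leq 3r(3j_0+1)+4000\,n/j_0\leq 400\sqrt{rn}.$$

If $X$ is unitary, choose $\zeta$ on the unit circle outside its spectrum, and
replace $X$ by the self-adjoint Cayley transform
$$\hat X=-\ii+2\ii\zeta(\zeta-X)^{-1},\qquad \ii=\sqrt{-1}.$$
Do the same for $Y$ if it is unitary. We have
\begin{equation}\label{inverse}
\rk[A^{-1},B]=\rk[A,B],\qquad \rk(A^{-1}-B^{-1})=\rk(A-B)
\end{equation}
whenever the inverses exist, so $r$ is unchanged. We obtain a simultaneously
diagonalisable pair $(\hat X',\hat Y')$ at distance $k\leq400\sqrt{rn}$ from
the transformed pair. As $\hat X\pm\ii$ is invertible, each of $\pm\ii$ has
multiplicity at most $k$ as an eigenvalue of $\hat X'$. Replace these
eigenvalues by $0$, and likewise for $\hat Y'$. The distance is now at most
$3k$, the Cayley transforms can be undone, and by (\ref{inverse}) undoing them
preserves the distance. This gives the bound $1200\sqrt{rn}$. Note that a
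unitary matrix is approximated by an invertible one.

\medskip
For the rest of this section $X$ and $Y$ are self-adjoint, $j$ is fixed, and
$H=n/j$. For $i\geq0$ put
$$U_i=\{u\in V\mid wu\in V_{9j}\cap I^\perp
\mbox{ for all words $w$ of length at most $i$}\}.$$
The adjoint of a word is again a word. Hence
$U_i\subset V_{9j}\cap V_i^\perp$, and
\begin{equation}\label{sandwich}
U_{9j}=0,\qquad V_{6j}\cap V_{3j}^\perp\subset U_{3j}.
\end{equation}
If $u\in U_i$ and $w$ has length at most $i$, then $wu$ does not depend on the
order of the letters of $w$, because $U_0\subset\ker[X,Y]$. We thus obtain a
graded $T$-module
$$N=\bigoplus_{i\geq0}N_{-i},\qquad N_{-i}=U_i.$$
Here $t,x,y$ map $U_i$ to $U_{i-1}$ by the inclusion, by $X$ and by $Y$,
respectively, and they kill $N_0$.

Let $h_i=\dim\bar N_{-i}=\dim U_i/U_{i+1}$. If $u$, $Xu$ and $Yu$ all lie in
$U_i$, then $u\in U_{i+1}$. This means that the socle of $\bar N$ is
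concentrated in degree $0$. In particular $h_{i+1}\leq2h_i$. Choose a minimal
presentation
$$F_1\stackrel{\varphi}{\longrightarrow}F_0\longrightarrow N\longrightarrow0.$$
All generators of $F_0$ and $F_1$ have degree $\geq-9j$.

\begin{lemma}\label{positivity}--- The maps $\bar\varphi$ and $\varphi$ are
injective in degrees $\leq0$. If $f$ is a form of degree $d\geq1$, and if
$v\in F_1$ is homogeneous of degree $\leq-2d$ with $\varphi(v)\in f^2F_0$, then
$v\in fF_1$.
\end{lemma}

\prf The kernel of $t$ on $N$ is $N_0$, so $\Tor_1^T(N,\bar T)$ is concentrated
in degree $1$. Hence, if $K=\im\varphi$, the surjection
$K/tK\to\ker(\bar F_0\to\bar N)$ is bijective in degrees $\leq0$. In these
degrees $\bar\varphi$ therefore agrees with a minimal presentation of $\bar N$
over $\bar T=\IC[x,y]$. In two variables the last syzygies are counted by the
socle (cf.\ \cite[Section 1]{EL}). More precisely, the Koszul complex gives
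$$\Tor_2^{\bar T}(\bar N,\IC)\cong\Soc(\bar N)(-2),$$
which is concentrated in degree $2$. So $\bar\varphi$ is injective in degrees
$\leq0$. The same follows for $\varphi$ on dividing an element of its kernel by
the highest possible power of $t$.

Now write $\varphi(v)=f^2w$, and let $u$ be the image of $w$ in $N$. Then
$u\in U_{4d}$ and $f^2u=0$. Put $P=f(1,X,Y)$, with the factors of each monomial
in any order. Both $P$ and $P^*$ are combinations of words of length at most
$d$. We have $P^2u=0$, and words of length at most $4d$ applied to $u$ may be
reordered. Thus
$$\|P^*Pu\|^2=\langle P^*PP^*Pu,u\rangle=\langle P^*P^*P^2u,u\rangle=0,$$
and consequently $\|Pu\|^2=\langle P^*Pu,u\rangle=0$. So $fu=0$ in $N$, that
is, $fw=\varphi(v')$ for some homogeneous $v'$. Then $\varphi(v-fv')=0$, and
$v=fv'$ by the first part.\qed

\medskip
Next we truncate the presentation at a suitable degree. Since $\sum h_i\leq n$,
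there is an index $a_0$ with $j\leq a_0<2j$ and $h_{a_0}\leq H$. Let
$a\geq a_0$ be minimal with $q:=h_a-h_{a+1}\leq H/j$. The $h_i$ are
nonnegative, so $a<a_0+j$. Thus
\begin{equation}\label{cut}
j\leq a<3j,\qquad h_a\leq H,\qquad h_{a+1}\leq2H,\qquad q\leq H/j.
\end{equation}
Let $E_0\subset F_0$ and $E_1\subset F_1$ be the direct summands generated by
the basis elements of degree $\leq-a$, and let $\varphi_0:E_1\to E_0$ be the
restriction of $\varphi$. The natural map $\coker\varphi_0\to N$ is bijective
in degrees $\leq-a$.

The following remark will be used three times. Let $A=T/(f)$ for an irreducible
form $f$, and let $L$ be an $A$-module generated in degrees $\leq b$. Then
\begin{equation}\label{freepart}
\dim L_i\geq\rk_A(L)\cdot\dim A_{i-b}\qquad\mbox{for }i\geq b.
\end{equation}
Indeed, $\rk_A(L)$ of the generators are linearly independent over $A$, and the
Hilbert function of $A$ is nondecreasing.

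\begin{lemma}\label{firststep}--- There are an integer $\rho\leq2H/j$ and a
homomorphism $\psi_1:E_1\to T(9j)^\rho$ such that
$\varphi_1=(\varphi_0,\psi_1)$ is injective modulo $t$. The module
$M=\coker\varphi_1$ has rank $q+\rho$, and
\begin{equation}\label{hilbert}
\dim\bar M_i=h_{a+1}+q(i+a+1)+\rho(i+9j+1)\qquad\mbox{for }i\geq-a-1.
\end{equation}
In particular $\dim\bar M_i\leq25H$ for $-a-1\leq i\leq0$.
\end{lemma}

\prf For $i\geq-a-1$, the number $\dim(\bar E_0)_i-\dim(\bar E_1)_i$ is an
affine function of $i$ with slope $\rk E_0-\rk E_1$. By Lemma \ref{positivity}
it equals $\dim(\coker\bar\varphi_0)_i$ as long as $i\leq0$. Its values at
$-a-1$ and $-a$ are therefore $h_{a+1}$ and $h_a$. So the function is
$h_{a+1}+q(i+a+1)$, and $\rk E_0-\rk E_1=q$.

Let $\rho$ be the rank of $\ker\bar\varphi_0$. Then $\coker\bar\varphi_0$ has
rank $q+\rho$ over $\bar T$ and is generated in degrees $\leq-a$. In degree
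$0$, (\ref{freepart}) gives
$$(q+\rho)(a+1)\leq h_{a+1}+q(a+1),$$
whence $\rho\leq2H/j$. Lemma \ref{rows} provides $\psi_1$, and the rank of $M$
and formula (\ref{hilbert}) follow. For $-a-1\leq i\leq0$ the three terms of
(\ref{hilbert}) are at most $2H$, $3H$ and $20H$, by (\ref{cut}).\qed

\begin{lemma}\label{fewsquares}--- $g(\varphi_1,f)\leq100H/j$ for every
irreducible form $f$.
\end{lemma}

\prf Write $g=g(\varphi_1,f)$ and $d=\deg f$. The module $M$ is generated in
degrees $\leq-a$, and $t$ is a nonzerodivisor on it by Lemma \ref{criterion}.
There are two cases.

A) Suppose that $d>j/8$. Let $M'$ be the torsion submodule of $M$ and let
$M''=M/M'$. As $t$ is a nonzerodivisor on both, we have
$\dim\bar M_i=\dim\bar M'_i+\dim\bar M''_i$, and for large $i$
$$\dim\bar M'_i=\sum_{(f')}\deg f'\cdot{\rm length}\,M'_{(f')}\geq2dg.$$
Here the sum runs over the homogeneous primes of height one. The module
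$\bar M''$ has rank $q+\rho$ over $\bar T$, so
$\dim\bar M''_i\geq(q+\rho)(i+a+1)$ by (\ref{freepart}). Subtracting this from
(\ref{hilbert}) we find
$$2dg\leq h_{a+1}+\rho(9j-a)=\dim\bar M_{-a-1}\leq25H.$$
Hence $g\leq100H/j$.

B) Suppose that $d\leq j/8$. We first show that $f^2u=0$ implies $fu=0$ for
$u\in M_{-4d}$. Lift $u$ to $w\in E_0\oplus T(9j)^\rho$. Then
$f^2w=\varphi_1(v)$ for some $v\in E_1$ of degree $-2d$, and in particular
$\varphi(v)\in f^2F_0$. Lemma \ref{positivity} gives
$v\in fF_1\cap E_1=fE_1$, so that $fw\in\im\varphi_1$, as required.

It follows that $f^2M_{-4d}$ and $fM_{-4d}$ have the same dimension, which is
also the dimension of $t^dfM_{-4d}$. Therefore
\begin{align*}
\dim(fM/f^2M)_{-2d}&=\dim\bigl(fM_{-3d}/t^dfM_{-4d}\bigr)\\
&\leq\dim\bigl(M_{-3d}/t^dM_{-4d}\bigr)\;\leq\;25Hd,
\end{align*}
where the last step uses Lemma \ref{firststep} and $4d\leq a$.

On the other hand, $fM/f^2M$ is a module of rank at least $g$ over $A=T/(f)$,
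and it is generated in degrees $\leq d-a$. For $m\geq d$ we have
$$\dim A_m=\binom{m+2}2-\binom{m-d+2}2\geq d(m-d).$$
Taking $m=a-3d$ and applying (\ref{freepart}) we get
$$\dim(fM/f^2M)_{-2d}\geq gd(a-4d)\geq gdj/2.$$
Hence $g\leq50H/j$ in this case.\qed

\medskip
{\em Proof of Proposition \ref{window}.} Put $s=\lfloor100H/j\rfloor$. By
Lemmas \ref{fewsquares} and \ref{rows} there is a homomorphism
$\psi_2:E_1\to T(9j)^s$ such that
$$L=\coker\bigl((\varphi_0,\psi_1,\psi_2):
E_1\longrightarrow E_0\oplus T(9j)^{\rho+s}\bigr)$$
is separated. Projection onto $E_0$ induces a homomorphism $L\to N$ that is
surjective in degree $-a$. The resulting map $\pi:L_{-a}\to U_a\subset V$
satisfies the hypothesis of Lemma \ref{transfer} with $B_0=0$. Moreover,
$$\dim\bar L_{-a}=h_a+(\rho+s)(9j-a+1)\leq H+\frac{102H}j\cdot9j=919H.$$
Thus $c(U_a)\leq2000H$. Since $a<3j$, (\ref{sandwich}) shows that $U_a$
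contains $V_{6j}\cap V_{3j}^\perp$.\qed

\section{The Lower Bound}

The obstruction will be the rank of $[X^m,Y^m]$. Suppose that a commuting pair
$(X',Y')$ lies at distance $k$ from $(X,Y)$. By telescoping, $X^m-X'^m$ and
$Y^m-Y'^m$ have rank at most $mk$. Since $X'^m$ and $Y'^m$ commute,
\begin{equation}\label{powers}
\rk[X^m,Y^m]\leq4mk.
\end{equation}

\begin{lemma}\label{example}--- For every $m\geq1$ there are real symmetric
matrices $X$ and $Y$ of size $2m^2$ such that $[X,Y]$ has rank $2$ and
$[X^m,Y^m]$ is invertible.
\end{lemma}

\prf Choose $2m^2$ general points $(x_\nu,y_\nu)\in{\mathbb R}^2$. The $x_\nu$
are distinct, and the monomials $x^\alpha y^\beta$ with
$0\leq\alpha,\beta<m$ are linearly independent both on the first $m^2$ points
and on the last $m^2$ points. Let $u,v\in{\mathbb R}^{2m^2}$ be the indicator
vectors of these two halves. Define a symmetric matrix $Z$ of Cauchy type, with
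zero diagonal, by
$$Z_{\mu\nu}=\frac{u_\mu v_\nu-v_\mu u_\nu}{x_\mu-x_\nu}\qquad(\mu\neq\nu).$$
For real $\epsilon$ put $X={\rm diag}(x_\nu)$ and
$Y={\rm diag}(y_\nu)+\epsilon Z$. Then
$[X,Y]=\epsilon(uv^{\mathsf T}-vu^{\mathsf T})$.

Let $G$ be the square matrix with columns $X^\alpha Y^\beta u$ and
$X^\alpha Y^\beta v$, where $0\leq\alpha,\beta<m$. It is invertible for
$\epsilon=0$, hence also for small $\epsilon\neq0$. As $X$ and $Y$ are
symmetric,
$$[X^m,Y^m]=\sum_{0\leq\alpha,\beta<m}
X^\alpha Y^\beta\,[X,Y]\,Y^{m-1-\beta}X^{m-1-\alpha}
=\epsilon\,G\,\Omega\,G^{\mathsf T}$$
for a signed permutation matrix $\Omega$. So $[X^m,Y^m]$ is invertible.\qed

\medskip
{\em Proof of the second half of Theorem \ref{main}.} Put
$p=\lfloor r/2\rfloor\geq r/3$ and $m=\lfloor\sqrt{n/(2p)}\rfloor\geq1$. Let
$(X,Y)$ be the direct sum of $p$ copies of the pair of Lemma \ref{example},
filled up with zeros to size $n$. Then $\rk[X,Y]=2p\leq r$ and
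$\rk[X^m,Y^m]=2pm^2$. By (\ref{powers}), the distance $k$ to any commuting pair
satisfies
\begin{equation}\label{lower}
k\geq\frac{pm}2\geq\frac p4\sqrt{\frac n{2p}}\geq\sqrt{\frac{rn}{96}}
>\frac{\sqrt{rn}}{10}.
\end{equation}

For the unitary example take $X_1=1-2\ii(X+\ii)^{-1}$ and
$Y_1=1-2\ii(Y+\ii)^{-1}$. Their commutator has rank $2p$ by (\ref{inverse}).
Write $\theta_\eta(A)=-\ii+2\ii(\eta-A)^{-1}$, so that $\theta_1(X_1)=X$ and
$\theta_1(Y_1)=Y$. Let $(X',Y')$ be a commuting pair at distance $k$ from
$(X_1,Y_1)$. Choose $\eta$ outside the spectra of $X_1$, $Y_1$, $X'$ and $Y'$,
and so close to $1$ that $[\theta_\eta(X_1)^m,\theta_\eta(Y_1)^m]$ still has
rank at least $2pm^2$. By (\ref{inverse}), the commuting pair
$(\theta_\eta(X'),\theta_\eta(Y'))$ lies at distance $k$ from
$(\theta_\eta(X_1),\theta_\eta(Y_1))$. Hence (\ref{powers}) gives
(\ref{lower}) again.\qed

\begin{thebibliography}{9}
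\bibitem{AP} G.\ Arzhantseva, L.\ P\u{a}unescu, {\em Almost commuting
permutations are near commuting permutations}. J.\ Funct.\ Anal.\ 269 (2015).

\bibitem{BBG} T.\ Bauer, G.\ Blachar, B.\ Greenfeld, {\em Rank-stability of
polynomial equations}. arXiv preprint (2024).

\bibitem{BM} O.\ Becker, J.\ Mosheiff, {\em Abelian groups are polynomially
stable}. Int.\ Math.\ Res.\ Not.\ (2021).

\bibitem{EE} D.\ Eisenbud, E.\,G.\ Evans, {\em Generating modules efficiently:
theorems from algebraic K-theory}. J.\ Algebra 27 (1973).

\bibitem{EG} G.\ Elek, \L.\ Grabowski, {\em Almost commuting matrices with
respect to the rank metric}. Groups Geom.\ Dyn.\ 15 (2021).

\bibitem{EL} G.\ Ellingsrud, M.\ Lehn, {\em Irreducibility of the punctual
quotient scheme of a surface}. Ark.\ Mat.\ 37 (1999); section numbers as in the
1997 preprint.

\bibitem{KS} I.\ Kachkovskiy, Yu.\ Safarov, {\em Distance to normal elements in
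$C^*$-algebras of real rank zero}. J.\ Amer.\ Math.\ Soc.\ 29 (2016).

\bibitem{Lin} H.\ Lin, {\em Almost commuting selfadjoint matrices and
applications}. Fields Inst.\ Commun.\ 13 (1997).
\end{thebibliography}

\end{document}
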